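\documentclass[a4paper,runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}

\title{Edge-Minimum Saturated $k$-Simple Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is \emph{$k$-simple} if no edge crosses itself and any two edges have at most $k$ points in common. It is \emph{saturated} if no edge can be added without losing this property. Kyn\v{c}l, Pach, Radoi\v{c}i\'c, and T\'oth (2015) raised the problem of how few edges a saturated $k$-simple drawing on $n$ vertices can have. They proved that $n$ edges are necessary, while the best published upper bound is about $7n$.

We show that the lower bound is attained as soon as $k$ exceeds an absolute constant. For every such $k$ and all sufficiently large $n$, the minimum is exactly $n$ if $3$ divides $n$, and at most $n+4$ otherwise. More generally, every disjoint union of sufficiently many cliques, each with at least three vertices, has a saturated $k$-simple drawing.
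\end{abstract}

\section{Introduction}

A graph is \emph{saturated} for a property if it has the property but loses it whenever an edge is added. This notion leads to two extremal questions. For the property of containing no $K_t$, Tur\'an~\cite{Turan} determined how many edges a saturated graph can have, and Erd\H{o}s, Hajnal, and Moon~\cite{EHM} determined how few. Both questions carry over to drawings of graphs, where the property restricts the way in which edges cross.

We study \emph{$k$-simple} drawings, in which any two edges have at most $k$ common points. Here the first question is answered by a straight-line drawing of the complete graph. The second was raised by Kyn\v{c}l, Pach, Radoi\v{c}i\'c, and T\'oth~\cite{KPRT}. They defined $s_k(n)$ as the minimum number of edges in a saturated $k$-simple drawing on $n$ vertices and proved that it grows linearly in $n$. For every $k$, the published lower and upper bounds differ by a factor of more than four. Our aim is to close this gap for all but finitely many $k$; see Table~\ref{tab:results}.

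We start from the solution of the corresponding problem for \emph{$k$-planar} drawings, in which each edge has at most $k$ crossings in total. It is due to Chaplick, Klute, Parada, Rollin, and Ueckerdt~\cite{CKPRU}. Their extremal examples are \emph{tight drawings}. In these, every edge has used up its $k$ crossings and so has become impassable, and every cell holds one vertex. Tight drawings are sparse because a few impassable edges cut out many cells. For instance, $k+1$ pairwise crossing edges give $\binom k2+1$ cells, and each empty cell can be given an isolated vertex.

Two difficulties arise when this idea is applied to $k$-simple drawings. First, the budget of $k$ crossings belongs to a pair of edges. A new edge therefore starts with a full budget for every old edge, and no edge is impassable. Second, a new edge can always run alongside an old one, so an isolated vertex is never cut off. We deal with the first difficulty by forcing the new edge to spend its own budgets. We deal with the second by replacing isolated vertices with triangles, whose edges block all ways out that follow a foreign edge. The cells of a tight drawing then turn into \emph{cages}. As in~\cite{CKPRU}, the number of cages is quadratic in the number of edges needed to build them. This leaves so much room that the caged triangles can supply all these edges themselves.

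\subsection{Related Work}

Small $1$-simple drawings in which a given pair of vertices cannot be joined appear in~\cite{Kyncl,KPRT}, and deciding whether a given pair can be joined is NP-complete~\cite{AKPVSW}. Kyn\v{c}l et al.~\cite{KPRT} constructed saturated $k$-simple drawings with at most $17.5n$ edges for $k=1$, and with fewer edges for larger $k$, down to $7n$ for $k=9$ and $k\ge 11$. Hajnal, Igamberdiev, Rote, and Schulz~\cite{HIRS} improved the bounds to $7n$ for $k=1$ and $14.5n$ for $k=2$, and pointed out the gap that remains. They also constructed saturated drawings with some vertices of low degree.

One principle behind our proof comes from~\cite{KPRT}. A \emph{forcing block} of that paper makes every curve through it cross some unknown member of a family $k$ times, and a \emph{spiral} then forces further crossings with all members of one of two families. Our mazes and locks are variants of these two devices, and our bundles are their \emph{cables}. We add a way to make the edges of a triangle guard their own vertices, and a way to let each edge serve in many cages.

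For sparse saturated drawings with a bounded number of crossings per edge, see~\cite{BT,Brandenburg,CKPRU}.

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
range & lower bound~\cite{KPRT} & upper bound\\
\midrule
$k=1$ & $1.5n$ & $7n$~\cite{HIRS}\\
$2\le k\le 10$ & $n$ & $7n$ to $14.5n$, depending on $k$~\cite{HIRS,KPRT}\\
$k\ge 11$ & $n$ & $7n$~\cite{KPRT}\\
\midrule
$k\ge k_0$, $n$ large & $n$ & $n+2\,(n \bmod 3)$ (Theorem~\ref{thm:main})\\
\bottomrule
\end{tabular}
\medskip
\caption{Published bounds on $s_k(n)$ and our result. Here $k_0$ is an absolute constant.}
\label{tab:results}
\end{table}

\subsection{Drawings, Saturation, and Routes}

All graphs are finite and have neither loops nor parallel edges. In a \emph{drawing}, vertices are distinct points of the plane, and an edge is a simple curve that joins its end vertices and contains no other vertex. Two edges have finitely many common points, each of which is a common end vertex or a proper crossing.

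\begin{definition}
A drawing is \emph{$k$-simple} if any two edges have at most $k$ common points. A $k$-simple drawing is \emph{saturated} if no two non-adjacent vertices can be joined by a new edge so that the drawing remains $k$-simple.
\end{definition}

A \emph{route} is a curve that has at most $k$ points in common with every edge of the drawing. To prove saturation, we show that no route joins two non-adjacent vertices. We call a quantity \emph{bounded} if it is at most an absolute constant, independent of $k$, of $n$, and of the weights introduced below. The only result that we take from the literature is the lower bound.

\begin{theorem}[{\cite[Theorem~1(ii)]{KPRT}}]\label{thm:lower}
For $k\ge2$ and $n\ge4$ we have $s_k(n)\ge n$.
\end{theorem}

\subsection{Our Results}

In Section~\ref{sec:tools} we introduce \emph{plans}, a compact way to describe drawings with many crossings, and three devices that force crossings on a route. In Section~\ref{sec:cages} we combine these devices into a cage around a triangle. In Section~\ref{sec:exact} we connect many cages. We obtain a saturated $k$-simple drawing of every disjoint union of sufficiently many cliques with at least three vertices each (Theorem~\ref{thm:cliques}). The last row of Table~\ref{tab:results} follows (Theorem~\ref{thm:main}). Section~\ref{sec:conclusion} lists the cases that our proof does not cover.

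\medskip\noindent\emph{Two routine lemmas, marked} ($\star$)\emph{, are proved in the appendix.}

\section{Plans and Forced Crossings}\label{sec:tools}

Our edges contain many zigzags. In a plan, each zigzag is represented by a single weighted arc.

\begin{definition}
In a \emph{plan}, every edge is represented by a tree without self-intersections. The tree consists of a \emph{trunk}, which joins the two end vertices, and pairwise disjoint \emph{branches}. A branch is an arc that starts on the trunk and consists of a \emph{stem} followed by a \emph{bar}. Trunks have weight $1$, stems have weight $2$, and every bar has a positive even weight. Different trees meet only in common end vertices and in proper crossings.
\end{definition}

A plan is turned into a drawing as follows. Replace a bar of weight $w$ by $w$ parallel arcs very close to it, called its \emph{strands}, and number them in order. At the free end of the bar, join strands $1$ and $2$, strands $3$ and $4$, and so on. At the other end, join strands $2$ and $3$, strands $4$ and $5$, and so on. Continue strands $1$ and $w$ along the two sides of the stem up to the trunk, and delete the short piece of the trunk between them. Every edge becomes a simple curve. A crossing between arcs of weights $w$ and $w'$ becomes $ww'$ crossings, and no other crossings arise. Small perturbations that keep a plan in general position will be left implicit.

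We often replace a tree by a \emph{bundle} of parallel copies that belong to different edges. The trunks of the copies run side by side, and so do their branches. A stem may have to cross other trunks of the bundle to reach its own. Thus two copies cross at most once per branch, and never in a bar. The next lemma lets us rearrange trunks at bounded cost.

\begin{lemma}[$\star$]\label{lem:connect}
Suppose that each of finitely many edges is given two points on the inner and two points on the outer boundary of an annulus, all points being distinct. Then for each edge we can join its inner points to its outer points by two disjoint curves in the annulus, so that any two of all these curves cross at most three times.
\end{lemma}

Our first two devices are closed curves made of bars.

\begin{definition}
A \emph{lock} consists of two bars that cross exactly twice and hence contain a simple closed curve.

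A \emph{fence} runs along a simple closed curve that is divided into arcs
$\lambda_1,\beta_1,\lambda'_1,\dots,\lambda_r,\beta_r,\lambda'_r$
in this cyclic order, where $r\ge2$. Each $\beta_i$ is a single bar, called a \emph{gate}. Each of $\lambda_i$ and $\lambda'_i$ is a bundle of bars, called a \emph{wing} of $\beta_i$. Where $\lambda'_i$ and $\lambda_{i+1}$ meet (indices modulo $r$), every bar of one crosses every bar of the other, and their loose ends point outwards.
\end{definition}

Gates will have weight close to $k$, so a wing cannot cross a whole gate. Instead we \emph{splice} them. Every bar of a wing is assigned to one strand of the gate. Inside a small disc around the end of the gate, the bar is prolonged until it has crossed this strand. The prolongation needs at most two crossings with the edge that owns the gate: one with the assigned strand and, if the stem of the gate is attached at this end, one with a side of the stem. We assign the bars in the order of the strands, so the prolongations can be chosen disjoint. When counting crossings in a plan, we count a splice as at most two crossings of the wing bar with an arc of weight~$1$, and not as a crossing of the gate.

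A curve \emph{traverses} a lock or a fence if it joins a point inside the closed curve to a point outside, both lying away from the thin neighborhood in which the strands are drawn. A curve \emph{passes} a bar if it meets all strands of the bar. In that case the weight of the bar is a lower bound on the number of common points.

\begin{lemma}[$\star$]\label{lem:ring}
\begin{enumerate}
\item[(a)] A curve that traverses a lock passes one of its two bars.
\item[(b)] Let a curve $\gamma$ traverse a fence. Suppose that for every wing and every strand of its gate, some bar of the wing that is assigned to this strand is not passed by $\gamma$. Then $\gamma$ passes one of the gates.
\end{enumerate}
\end{lemma}

The third device makes a route spend its budgets.

\begin{definition}
A \emph{maze} is an annulus that is cut by twelve radial \emph{walls} into \emph{sectors} $0,\dots,11$, and by concentric circles into $12k+1$ \emph{levels}. The walls are parts of twelve edges without branches. A bar is \emph{placed} in a given level and sector if it is a concentric circular arc in the interior of the level that spans the sector and ends just beyond its two walls.
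\end{definition}

\begin{lemma}\label{lem:maze}
For every route that joins the two boundary circles of a maze, there are a level and a sector such that the route passes all bars placed in this level and sector.
\end{lemma}

\begin{proof}
The route has at most $12k$ points on the walls, so the interior of some level contains none of them. Part of the route runs through the interior of this level from one of its boundary circles to the other. This part stays in one sector. Every strand of every bar placed there runs from wall to wall, and so it meets the route.\qed
\end{proof}

\section{Cages}\label{sec:cages}

Let $C$ be a positive even constant, to be fixed in Section~\ref{sec:exact}. Put
\[
t_0=1,\qquad t_{r+1}=Ct_r+2\quad(r=0,1,2),\qquad k_0=Ct_3^2,
\]
and let $k\ge k_0$. For $r=0,1,2$ let $h_r$ be the largest even integer not exceeding $k-Ct_r$. Then
\begin{equation}\label{eq:weights}
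h_r+Ct_r\le k\qquad\text{and}\qquad h_r+t_{r+1}>k .
\end{equation}
We use \emph{heavy} bars of weights $h_0,h_1,h_2$ and \emph{light} bars of weights $t_1,t_2,t_3$. The index is the \emph{rank} of the bar. By the second inequality, no route passes both a heavy bar of rank $r$ and a light bar of rank $r+1$ of the same edge. This is our substitute for the impassable edges of a tight drawing. The first inequality will make the drawing $k$-simple.

A \emph{cage} is a piece of a plan in the disc of radius $16$ around the origin. Its only vertices are those of a tiny triangle around the origin, with edges $e_1,e_2,e_3$. The edges $e_2$ and $e_3$ stay in the cage, while $e_1$ leaves it and returns. From the center outwards, the cage contains four locks, three fences, and a maze. We call the sectors $0,2,4,6,8$ of the maze \emph{even}, the sectors $1,3,5,7,9$ \emph{odd}, and the sectors $10,11$ \emph{exit sectors}. A \emph{team} of one of these three types is a set of edges with one member for each pair consisting of a level and a sector of that type.

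The following distinct edges run through the cage, each of them once.
\begin{itemize}
\item Two \emph{row partners} and two \emph{column partners}.
\item Twelve \emph{wall edges}.
\item Three even teams $W_1,W_2,W_3$, whose members we call \emph{$W$-edges}.
\item Two odd teams $Y_1,Y_2$, whose members we call \emph{$Y$-edges}.
\item For every wing of a fence and every strand of its gate, one team. Its members own the bars of the wing that are assigned to this strand, one bar each. For the innermost fence these teams are even, and their members are \emph{$F$-edges}. For the other two fences they are exit teams, and their members are \emph{$X$-edges}.
\end{itemize}
Let $m$ be the total number of wall edges and team members. There will be seven gates, so there are $O(k)$ teams of size $O(k)$, and $m=O(k^2)$.

In Steps 1 and 2 we draw a fixed picture that does not depend on $k$. In it, a single tree represents each of the following sets of edges: a team $W_i$, a team $Y_i$, all edges of one wing, the two row partners, and the two column partners.

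\paragraph{Step 1: Locks and fences.}
Let $u_1,u_2,u_3$ be unit vectors at mutual angles of $120^\circ$, where $u_i$ points from the origin towards the side of the triangle that corresponds to $e_i$.
\begin{itemize}
\item For $i=1,2,3$, the lock $L_i$ consists of two bars of weight $t_3$. One belongs to $e_i$. It is the circle with center $u_i$ and radius $2$, with a small gap at the point $3u_i$. The other belongs to $W_i$. It is a segment of the line $\langle x,u_i\rangle=2.9$ that is just long enough to cross this circle twice. For $j\ne i$, the circle of $L_j$ lies in the half-plane $\langle x,u_i\rangle\le1.5$ and so misses this segment.
\item The lock $L_Y$ runs close to the circle of radius $4$. Its bars have weight $t_2$ and belong to $Y_1$ and $Y_2$. Their loose ends point outwards.
\item The \emph{guard fence} runs close to the circle of radius $6$. It has three gates of weight $h_2$, which belong to $e_1,e_2,e_3$.
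\item The \emph{row fence} and the \emph{column fence} run close to the circles of radii $8$ and $10$. Each has two gates of weight $h_0$, which belong to the row partners and to the column partners, respectively.
\end{itemize}
All wing bars have weight $t_1$. Each lock and each fence encloses the triangle.

\paragraph{Step 2: Trunks and stems.}
The two ends of the trunk of $e_i$ run side by side in direction $u_i$, through the gap of $L_i$, up to radius $5.5$. For $i=2,3$ they are joined there. For $i=1$ they continue to radius $12$. Every other trunk starts at radius $12$, runs inwards, turns around, and returns to radius $12$.

Table~\ref{tab:trunks} says where each trunk turns and where it crosses the fences. A trunk that crosses a fence does so exactly twice. When it uses gates, it uses two different ones. The two points at which the trunk of the row partners crosses the row fence are chosen to separate the two gates of this fence, and likewise for the columns. Between consecutive fences the trunks are drawn with Lemma~\ref{lem:connect}.

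\begin{table}[t]
\centering
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\toprule
trunk of & turns at & guard fence & row fence & column fence\\
\midrule
$e_1$ & -- & wings & gates & gates\\
$W_i$ & $4.5$ & gates of $e_j$, $j\ne i$ & wings & wings\\
$Y_i$ & $4.5$ & gates of $e_2,e_3$ & wings & wings\\
wing of guard fence & $6.5$ & -- & wings & wings\\
row partners & $6.5$ & -- & wings & wings\\
wing of row fence & $8.5$ & -- & -- & wings\\
column partners & $8.5$ & -- & -- & wings\\
wing of column fence & $10.5$ & -- & -- & --\\
\bottomrule
\end{tabular}
\medskip
\caption{The radius at which each trunk turns, and where it crosses the fences.}
\label{tab:trunks}
\end{table}

The lock bar of $e_i$ is joined to its trunk by a short stem inside the gap. Every other stem starts at an end of its bar (for a wing, at the loose end), runs radially to a circle, and follows that circle. It stops when it first meets its own trunk. The circle has radius about $5$ for the lock bars of $W_i$ and $Y_i$ and for the gates of the guard fence. For wings and for gates of partners it has radius about $7$, $9$, or $11$, whichever lies just outside their fence.

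Now we replace the trees by bundles and splice the wings to the gates. The partners need a remark. The trunk of the row partners has its two gates on different sides, so the two stems reach it from opposite sides. We split this trunk into two parallel curves and give each the branch on its side. Thus the two row partners are disjoint, and so are the two column partners. In Step~3 each of these pairs continues side by side and is treated as one curve.

\paragraph{Step 3: The maze.}
The maze lies between radii $14$ and $15$. Each of $e_1$, the partners, and the team members runs radially from radius $13$ to radius $15$ in two sectors, its \emph{home sectors}. Lemma~\ref{lem:connect} provides the connection between radii $12$ and $13$. The home sectors are as follows, where $j$ is the sector for which a team member stands and sums are taken modulo $10$.
\begin{center}
\begin{tabular}{l@{\qquad}l}
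$W$-edges: & $j+2$ and $j+4$ (both even),\\
$F$-edges: & $j+1$ and $j+3$ (both odd),\\
$Y$-edges: & $j+1$ and $j+3$ (both even),\\
$X$-edges and partners: & $1$ and $3$,\\
$e_1$: & $10$ and $11$.
\end{tabular}
\end{center}
A wall edge comes in along its wall, turns on a circular arc between radii $13$ and $14$, and leaves radially through a sector that is not incident to this wall. So no edge runs twice through the same closed sector.

Every team member receives a \emph{maze bar}, placed in the level and sector for which it stands. Its weight is $h_0$ for $F$- and $X$-edges, $h_1$ for $Y$-edges, and $h_2$ for $W$-edges. All maze bars lie on different circles. The stem continues along the circle of its bar until it first meets its own trunk. No edge has its maze bar in one of its home sectors, so no tree crosses itself.

Finally, between radii $15$ and $16$, we use Lemma~\ref{lem:connect} to lead the trunks to any prescribed points on the boundary. This completes the cage. A crossing that involves a heavy bar is called a \emph{heavy crossing} and has the rank of that bar.

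\begin{lemma}\label{lem:cage-crossings}
Inside a cage, any two trees cross a bounded number of times and have at most one heavy crossing. This crossing is between a heavy bar and a trunk. If it has rank $r$, then every other crossing of the two trees involves either no bar or a single light bar of rank at most $r$.
\end{lemma}

\begin{proof}
Within radius $12$, the plan arises from a fixed picture by forming bundles and splices. Further out, it consists of two applications of Lemma~\ref{lem:connect} and a bounded number of segments and circular arcs per tree. This proves the bound on the number of crossings.

\begin{table}[t]
\centering
\begin{tabular}{l@{\quad}c@{\quad}l}
\toprule
heavy bar & rank & crossed only by trunks of\\
\midrule
maze bar of an $F$-edge & 0 & $W$-edges, $Y$-edges, wall edges\\
maze bar of an $X$-edge & 0 & $e_1$, wall edges\\
gate of a partner & 0 & $e_1$\\
maze bar of a $Y$-edge & 1 & $F$-edges, $X$-edges, partners, wall edges\\
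maze bar of a $W$-edge & 2 & $W$-edges, $Y$-edges, wall edges\\
gate of $e_i$ & 2 & members of $W_j$ with $j\neq i$, $Y$-edges\\
\midrule
light bar & rank & crossed only by\\
\midrule
wing bar of an $F$-edge & 1 & $F$-edges, $e_1,e_2,e_3$\\
wing bar of an $X$-edge & 1 & $X$-edges, partners, trunks of $W$-, $Y$-, $F$-edges\\
lock bar of a $Y$-edge & 2 & $Y$-edges, stems of $W$-edges, trunks of $e_1,e_2,e_3$\\
lock bar in team $W_i$ & 3 & $e_i$\\
lock bar of $e_i$ & 3 & members of $W_i$, edges $e_j$ with $j\ne i$\\
\bottomrule
\end{tabular}
\medskip
\caption{The crossings of all bars in a cage.}
\label{tab:bars}
\end{table}

Table~\ref{tab:bars} lists the crossings of all bars. Its entries are read off from Steps~1 and~2, Table~\ref{tab:trunks}, and the home sectors. A trunk crosses a given heavy bar at most once. The pairs that cross at a gate do so at only one gate, and they have no heavy crossing in the maze.

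It remains to exclude that two edges have maze bars, in sectors $j$ and $j'$, each of which crosses the trunk of the other edge. Neither sector is an exit sector, since no edge that runs through a closed exit sector has a maze bar. Hence both $j-j'$ and $j'-j$ lie in $\{1,2,3,4\}$ modulo $10$, which is impossible.

For the last claim, compare the two halves of Table~\ref{tab:bars}. Only three kinds of pairs occur in both: a $Y$-edge with an $X$-edge, a $Y$-edge with a $W$-edge, and a $Y$-edge with some $e_i$. For the first kind, the heavy bar and the light bar both have rank $1$. For the other two kinds, both have rank $2$. In each case the light bar is crossed by a trunk or a stem.\qed
\end{proof}

A route can always leave the cage by following $e_1$. We now show that every way out exhausts a row partner and a column partner.

\begin{lemma}\label{lem:cage}
Every route from the tiny triangle to the boundary of the cage passes the gate of a row partner and the gate of a column partner.
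\end{lemma}

\begin{proof}
Let $\gamma$ be such a route. It traverses all locks and fences. Take the level and sector given by Lemma~\ref{lem:maze}. Every team whose type is that of this sector has a member whose maze bar is passed by $\gamma$.

\begin{description}
\item[Case 1. The sector is odd.]\ \\
Then $\gamma$ passes bars of weight $h_1$ of some $y_1\in Y_1$ and some $y_2\in Y_2$. The bars of $y_1$ and $y_2$ in $L_Y$ form a lock. By Lemma~\ref{lem:ring}(a), $\gamma$ passes one of them. So it has at least $h_1+t_2>k$ points in common with $y_1$ or with $y_2$, a contradiction.
\smallskip

\item[Case 2. The sector is even.]\ \\
Every team of $F$-edges has a member whose maze bar, of weight $h_0$, is passed. Since $h_0+t_1>k$, the wing bar of this member is not passed. By Lemma~\ref{lem:ring}(b), applied to the guard fence, $\gamma$ passes the gate of some $e_i$. It also passes the maze bar of some $w\in W_i$. Both have weight $h_2$. The bars of $e_i$ and $w$ in $L_i$ form a lock, so $\gamma$ passes one of them. Thus it has at least $h_2+t_3>k$ points in common with $e_i$ or with $w$, a contradiction.
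\smallskip

\item[Case 3. The sector is an exit sector.]\ \\
Every team of $X$-edges has a member whose maze bar, of weight $h_0$, is passed. Again, the wing bar of this member is not passed. The claim follows by applying Lemma~\ref{lem:ring}(b) to the row fence and to the column fence.\qed
\end{description}
\end{proof}

\section{Exact Bounds}\label{sec:exact}

We now build many cages from few edges, and take these edges from the caged triangles.

\begin{theorem}\label{thm:cliques}
There is an absolute constant $k_0$ such that for every $k\ge k_0$ there is a number $q_0=O(k^8)$ with the following property. Every disjoint union of $q\ge q_0$ complete graphs, each with at least three vertices, has a saturated $k$-simple drawing.
\end{theorem}

\begin{proof}
Every clique gets its own cage, and three of its vertices form the tiny triangle. Any further vertices are placed inside the triangle, and their edges are drawn as straight segments. These segments meet each edge at most once, so we may ignore them when we check $k$-simplicity. We call $e_1$ the \emph{long edge} of the cage.

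\paragraph{Fields and jobs.}
We distribute the cages as evenly as possible over seven \emph{fields}, indexed by $\mathbb Z_7$. Let $s$ be the least integer with $s^2\ge\lceil q/7\rceil$. In its own coordinates, a field is the disc of radius $5s$ around the origin. Its cages are shrunk to very small discs centered at distinct points of the grid $\{1,\dots,s\}^2$. The ray from the origin in direction $(-1,-1)$ is the \emph{axis} of the field. We place the seven fields far apart around a point $O$, with all axes pointing to $O$.

Each field has the following \emph{jobs}, each associated with a straight line.
\begin{itemize}
\item One \emph{ordinary job} for every line that contains a grid point and has one of the slopes $-1,\dots,-m$. There are at most $(m+1)^2s$ such lines.
\item Two \emph{row jobs} for every row of the grid, and two \emph{column jobs} for every column. Their two lines run side by side along the row or column.
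\end{itemize}
The cages are so small that each meets only the lines of its own grid point. In each cage, the $m$ ordinary lines take the roles of the $m$ wall edges and team members, and the other four lines take the roles of the partners. We replace the lines inside the cage accordingly.

The ordinary jobs and row jobs of field $c$ are given to long edges from field $c+1$. Its column jobs are given to long edges from field $c+3$. Each long edge gets at most one job. A field has to supply at most $(m+1)^2s+4s$ edges and has at least $\lfloor q/7\rfloor$ of them. So the assignment is possible for $q\ge q_0$, where $q_0=O(m^4)=O(k^8)$. We say that a long edge \emph{visits} the field of its own cage and the field of its job.

\paragraph{Trunks.}
Each job gets its own circle around the origin of its field, with radius between $2s$ and $3s$. The \emph{loop} of the job consists of the chord that this circle cuts from the line, together with the arc between the ends of the chord that meets the axis.

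Consider a long edge whose cage lies at $(x,y)$. If the edge has no job, we join its two ends just outside the cage. Otherwise its two ends run side by side to $(x-\frac14,y-\frac14)$, then down to height $0$, then to the origin, and along the axis to a point near $O$. From there they follow the axis of the field of the job until they reach the loop of the job. We cut the loop open at this point and attach the two ends.

\paragraph{Bars outside the cages.}
Every partner of field $c$, that is, every edge with a row or column job there, receives the following bars of weight $t_1$.
\begin{itemize}
\item A \emph{round bar}. This is a circle around the origin of field $c$, with its own radius between $3.9s$ and $4s$, and with a small gap at the axis through which all trunks run. The radii are chosen so that partners of a higher row have smaller radii than partners of a lower row. Likewise, the radii decrease as the columns go to the right.
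\item A \emph{straight bar}. For a partner of row $i$ this is a horizontal segment at height about $i+\frac12$, whose ends lie just inside its own round bar. For a partner of column $i$ it is the corresponding vertical segment at abscissa about $i+\frac12$.
\item \emph{Closing bars}. A row partner has one in field $c+3$. A column partner has one in each of the fields $c+1$ and $c+2$. The closing bars in a field are disjoint segments of length $3s$, perpendicular to the axis and bisected by it, at distances between $3.8s$ and $3.9s$ from the origin. Each forms a lock with every round bar of that field.
\end{itemize}
The stem of a round bar is a short arc in its gap. The stem of a straight bar starts at its left or lower end and follows a circle around the origin, the short way, to its trunk at the axis. The stem of a closing bar goes around the ends of the other closing bars and follows the axis outwards to its trunk near $O$; it crosses no bar.

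No tree crosses itself. Indeed, the loop of a row job lies below its straight bar, and the loop of a column job lies to the left of its straight bar. Moreover, a row partner of field $c$ visits only the fields $c$ and $c+1$, and a column partner only the fields $c$ and $c+3$. So no edge has a closing bar in a field that it visits. We have thus described a plan, and we let $D$ be its drawing.

\paragraph{The drawing $D$ is $k$-simple.}
The two partners of one row or column are disjoint in every cage. Any other two edges occur together in at most one cage. To see this, suppose first that they have jobs in the same field. Their lines share at most one grid point, and their own cages lie in other fields. Otherwise a common cage must be the own cage of one of them. It cannot be that each has a job in the field of the other's cage, since no sum of two elements of $\{1,3\}$ is $0$ modulo $7$.

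Outside the cages, every tree is contained in a bounded number of segments and circular arcs. Together with Lemma~\ref{lem:cage-crossings}, this shows that any two trees cross at most $C_0$ times, for an absolute constant $C_0$. This bound holds for every $k$ and every choice of weights. So we may now fix $C$ as an even integer with $C\ge4C_0+1$.

Two edges without a heavy crossing have at most $C_0t_3^2+1\le k_0\le k$ common points in $D$. Let two edges have a heavy crossing, of rank $r$, in some cage. It is their only heavy crossing. We claim that each of their other crossings involves either no bar or a single light bar of rank at most $r$. Inside the cage this is Lemma~\ref{lem:cage-crossings}. If both edges leave the cage, there are two cases.

\begin{description}
\item[Case 1. Both edges have jobs in the field of the cage.]\ \\
If neither is a partner, then neither has a bar outside the cages. Otherwise, by Table~\ref{tab:bars}, one is a partner, the other is a $Y$-edge of this cage, and $r=1$. Only the partner has bars outside the cages, and these have rank $1$.
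\smallskip

\item[Case 2. One edge is the long edge $e$ of the cage.]\ \\
Let the cage lie in field $c$, and let $f$ be the other edge. Its job is in field $c$. The job of $e$, if there is one, is in field $c-1$ or $c-3$. Hence the fields in which the two edges can occur are as follows.
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c}
 & visited fields & fields with a closing bar\\
$e$ & $c,\ c+4,\ c+6$ & $c+2,\ c+5,\ c+6$\\
$f$ & $c,\ c+1,\ c+3$ & $c+1,\ c+2,\ c+3$
\end{tabular}
\end{center}
A closing bar is crossed only by edges that visit its field. So neither edge crosses a closing bar of the other. Apart from closing bars, only visiting edges cross the round and straight bars of a field, and $c$ is the only field that both edges visit. There, $e$ has no bars outside its cage. It leaves through the gaps of the round bars. It also stays below the straight bars of its own row and to the left of those of its own column. Thus no crossing of $e$ and $f$ outside the cage involves a bar.
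\end{description}

By the claim and~\eqref{eq:weights}, the number of common points of the two edges in $D$ is at most
\[
h_r+4C_0t_r+1\le h_r+Ct_r\le k .
\]

\paragraph{The drawing $D$ is saturated.}
Two non-adjacent vertices lie in different cages $A$ and $B$. Suppose that a route $\gamma$ joins them. By Lemma~\ref{lem:cage}, in each of the two cages $\gamma$ passes the gate of a row partner and the gate of a column partner. Since $h_0+t_1>k$, it passes none of the round, straight, or closing bars of these partners. We exhibit a lock that is made of such bars and separates $A$ from $B$. This contradicts Lemma~\ref{lem:ring}(a).

Suppose first that $A$ and $B$ lie in the same field. They differ in their row or in their column. Say that $A$ lies in a lower row than $B$; the other cases are analogous. Let $p$ and $p'$ be row partners whose gates are passed in $A$ and $B$, respectively. The round bar of $p'$ has a smaller radius than that of $p$, so the straight bar of $p$ crosses it twice. The closed curve of this lock consists of a horizontal segment between the two rows and the circular arc above it. It encloses $B$ but not $A$.

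Suppose now that $A$ lies in field $c$ and $B$ in a different field $d$. After exchanging the two cages if necessary, $d-c\in\{1,2,3\}$. Let $p$ be a partner whose gate is passed in $A$, namely a row partner if $d-c=3$ and a column partner otherwise. Then $p$ has a closing bar in field $d$. Let $p'$ be any partner whose gate is passed in $B$. The closing bar of $p$ and the round bar of $p'$ form a lock that encloses exactly the cages of field $d$. So it separates $A$ from $B$.\qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge k_0$ and $n\ge3q_0$, with $k_0$ and $q_0$ as in Theorem~\ref{thm:cliques}. Then
\[
n\le s_k(n)\le n+2\,(n\bmod 3).
\]
In particular, $s_k(n)=n$ if $3$ divides $n$.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, write $n=3q+\rho$ with $\rho\in\{0,1,2\}$. Apply Theorem~\ref{thm:cliques} to the disjoint union of $\rho$ copies of $K_4$ and $q-\rho$ triangles. This graph has $n$ vertices and $3q+3\rho=n+2\rho$ edges.\qed
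\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The condition on the size of the cliques in Theorem~\ref{thm:cliques} cannot be dropped. A disjoint union of triangles and one smaller clique has fewer edges than vertices, so by Theorem~\ref{thm:lower} it has no saturated drawing.

We have not computed $k_0$, and the value given by our proof is large. Theorem~\ref{thm:main} cannot hold for $k=1$, because $s_1(n)\ge1.5n$~\cite{KPRT}. Our method does not determine $s_k(n)$ for $k<k_0$. It would be interesting to find the least $k$ for which $s_k(n)=n+o(n)$.

When $3$ does not divide $n$, an additive gap of $2$ or $4$ remains. To close it, it would suffice to replace each $K_4$ in the proof of Theorem~\ref{thm:main} by a $4$-cycle whose diagonals cannot be added. More generally, we do not know whether, for large $k$, every sufficiently large graph of minimum degree at least two has a saturated $k$-simple drawing.

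\appendix
\section{Proofs Deferred from Section~\ref{sec:tools}}

\begin{proof}[of Lemma~\ref{lem:connect}]
Use polar coordinates. For one edge, write the angles of its inner points as $\alpha<\alpha'<\alpha+2\pi$ and those of its outer points as $\beta<\beta'<\beta+2\pi$, where $\alpha,\beta\in[0,2\pi)$. Draw two curves along which the angle is an affine function of the radius, one from $\alpha$ to $\beta$ and one from $\alpha'$ to $\beta'$. The difference of their angles stays in $(0,2\pi)$, so they are disjoint.

For any two of all the curves, the difference of the angles is an affine function with values in $(-4\pi,4\pi)$. It is not a multiple of $2\pi$ on the boundary, since the given points are distinct. Hence it is a multiple of $2\pi$ at most three times.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:ring}]
Let $J$ be the simple closed curve of the lock or fence, and let $\gamma$ be the traversing curve. Suppose that the claim fails.

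In (a), choose in each of the two bars a strand that $\gamma$ misses. These two strands cross near both crossing points of the bars.

In (b), choose in each gate a strand that $\gamma$ misses. In each of the two wings of this gate, take a bar that is assigned to the chosen strand and is not passed, and choose a strand of this bar that $\gamma$ misses. The chosen strand of a gate crosses the chosen strands of its wings at the splices. The chosen strands of two consecutive wings cross where these wings meet.

In both cases, by following the chosen strands from crossing to crossing, we obtain a closed curve that is disjoint from $\gamma$ and goes once around a thin neighborhood of $J$. Its winding number is $\pm1$ around one end of $\gamma$ and $0$ around the other. This is impossible, because the winding number is constant along a curve that avoids the closed curve.\qed
\end{proof}

\end{document}
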